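\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{div}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IL}{\mathbb L}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CJ}{\mathcal J}
\newcommand{\BB}{\mathbf B}
\newcommand{\tv}{\tilde v}

\title[K-stability of cyclic covers]{K-stability of special Gushel--Mukai sixfolds and cyclic covers of homogeneous manifolds}
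\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A special Gushel--Mukai manifold is a double cover of $\Gr(2,5)$, or of a linear section of it, branched along a quadric section. Liu and Wang proved that a general one is K-stable. We extend the six-dimensional case of their theorem to all rational homogeneous manifolds of Picard rank $1$, to covers and branch divisors of all degrees, and from general members to all smooth members: every Fano cyclic cover of such a manifold with smooth branch divisor is K-stable, unless it is a quadric. We also give an explicit interval of coefficients $c$ for which $(M,cD)$ is K-semistable for every smooth hypersurface $D$ of degree at least $2$ in a homogeneous manifold $M$. Finally, we extend the theorem of Liu and Wang to general Fano cyclic covers of all degrees of the quintic Del Pezzo fourfold and fivefold.
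\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The existence of a K\"ahler--Einstein metric on a Fano manifold is equivalent to the algebraic condition of K-polystability; see \cite{Xu25} for an account of the theory. This condition is hard to verify in high dimension, especially when the Fano index is large. Symmetric examples and degenerations often show that a general member of a family is K-stable, but they say little about a given member. Several open problems of this kind are collected in \cite{XZ26}.

Our starting point is the theorem of Liu and Wang \cite[Theorem 1.1]{LW26} that a general special Gushel--Mukai (GM) manifold of dimension $n\in\{4,5,6\}$ is K-stable. These manifolds are the double covers of the quintic Del Pezzo $n$-fold $M_n$ branched along a smooth quadric section. Here $M_6=\Gr(2,5)$, and $M_5$ and $M_4$ are its smooth linear sections. All GM threefolds are K-stable by \cite{AZ23}, and \cite[Problem 11]{XZ26} asks for the same statement in higher dimensions.

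We show that in dimension $6$ the theorem is a case of a general fact about homogeneous manifolds, which needs no genericity assumption. By a \emph{cyclic cover} of degree $k\ge2$ we mean a cover given by an equation $y^k=f$, where $f$ defines the branch divisor.

\begin{thm}\label{thm:main}
Let $M$ be a rational homogeneous manifold of dimension at least $2$. Let $X\to M$ be a cyclic cover branched along a smooth divisor whose class is proportional to $-K_M$; the proportionality is automatic if $M$ has Picard rank $1$. If $X$ is Fano and is not a quadric, then $X$ is K-stable.
\end{thm}

In particular, all these Fano manifolds carry K\"ahler--Einstein metrics. For double covers branched along quadrics we get the following.

\begin{cor}\label{cor:GM}
Every GM sixfold is K-stable. More generally, let $M\not\cong\IP^n$ be a rational homogeneous manifold of Picard rank $1$ in its minimal embedding. Then every double cover of $M$ branched along a smooth quadric section is K-stable.
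\end{cor}

Write $-K_M\sim rL$, and let $D\in|dL|$ be the branch divisor. If $d\ge r$, then $(M,\frac rdD)$ is a log canonical Calabi--Yau pair and one can argue by interpolation; see \cite{AGP06,Der16} for results of this type. The difficult range is $d<r$, where $D$ is itself Fano. It contains the GM sixfolds, for which $(r,d)=(5,2)$. In this range, the approach of \cite{LW26} and the recent criteria of \cite{CDD26} require the K-semistability or K-polystability of $D$ as an input. We use only the smoothness of $D$.

As in \cite{LW26}, we pass from the cover to the pair $(M,(1-\frac1k)D)$ and let the coefficient vary. Set
\begin{equation}\label{eq:c0}
c_0=\frac{r(d-1)}{d(r-1)}\quad\text{if } d<r,\qquad c_0=\frac rd\quad\text{if } d\ge r.
\end{equation}

\begin{thm}\label{thm:pairs}
Let $M$ be a rational homogeneous manifold of dimension $n\ge2$ with $-K_M\sim rL$, and let $D\in|dL|$ be smooth, where $d\ge2$. Then $(M,cD)$ is K-semistable for every rational $0\le c<c_0$, and also for $c=c_0$ if $d<r$. It is K-stable for $0<c<c_0$, unless $D$ is a quadric in $M=\IP^n$.
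\end{thm}

For example, $(\Gr(2,5),cQ)$ is K-stable for every smooth quadric section $Q$ and every rational $0<c<\frac58$.

To prove the theorem, we attach to a valuation $v$ a number $\mu(v)$. It measures how much vanishing of the equation $f$ of $D$ is forced by the values of $v$ on forms of degree $d-1$ (Definition~\ref{def:mu}). We bound this number from both sides.

\begin{thm}\label{thm:two}
In the setting of Theorem~\ref{thm:pairs}, assume that $d<r$. Then every divisorial valuation $v$ on $M$ satisfies
\[
v(f)-\frac d{d-1}\bigl(A_M(v)-S(-K_M;v)\bigr)\ \le\ \mu(v)\ \le\ \frac d{r-d}\bigl(A_M(v)-v(f)\bigr).
\]
\end{thm}

The first inequality comes from Nadel vanishing, applied to a degeneration of $D$ to a multiple hyperplane section. It is close in spirit to Berman's inequalities for adjoint linear systems on homogeneous manifolds \cite{Ber10}. The second comes from Griffiths positivity of a Hodge bundle and the analytic continuation of complex powers. For valuations on $\IP^n$ that are monomial in linear coordinates, it reduces to the GIT semistability of smooth hypersurfaces. A Hodge-theoretic approach to that statement, through the minimal exponent, is due to Park \cite{Par25}.

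The manifolds $M_4$ and $M_5$ are not homogeneous. For them we interpolate from the results of \cite{LW26}, and so extend \cite[Theorem 1.1]{LW26} in each of its three dimensions.

\begin{cor}\label{cor:quintic}
For $n\in\{4,5,6\}$, a general member of every family of Fano cyclic covers of $M_n$ is K-stable.
\end{cor}

Two questions are not settled here. First, we do not remove the word ``general'' for $M_4$ and $M_5$; the cases of Corollary~\ref{cor:quintic} concerning GM fourfolds and fivefolds are taken from \cite{LW26}. Second, for $d<r$ the valuation $\ord_D$ destabilizes $(M,cD)$ exactly when $c>1-\frac{r-d}{dn}$. This bound equals $c_0$ for $M=\IP^n$, so Theorem~\ref{thm:pairs} is optimal there. For other $M$ it is larger than $c_0$, and we do not treat the coefficients in between.

Section~\ref{sec:prelim} fixes notation. The two inequalities of Theorem~\ref{thm:two} are proved in Sections~\ref{sec:nadel} and~\ref{sec:hodge}. We deduce Theorem~\ref{thm:pairs} in Section~\ref{sec:pairs} and the results on covers in Section~\ref{sec:covers}. The appendix contains a vanishing lemma used in Section~\ref{sec:hodge}.

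\section{Preliminaries}\label{sec:prelim}

The ground field is $\IC$.

\subsection{Homogeneous manifolds and their hypersurfaces}
Throughout, $M$ is a Fano manifold of dimension $n\ge2$, and $L$ is a very ample line bundle with $-K_M\sim rL$ for an integer $r$. Thus $r\le n+1$. We fix a nowhere vanishing section $\Omega$ of $K_M\otimes L^r$ and write
\[
R=\bigoplus_{m\ge0}R_m=\bigoplus_{m\ge0}H^0(M,mL),\qquad Y=\Spec R,\qquad V=R_1^\vee.
\]
The divisor $D=\{f=0\}$ is smooth, with $f\in R_d$ and $d\ge2$. We put
\[
e=d-1.
\]

Suppose that $M$ is homogeneous, and let $G$ be the simply connected cover of the semisimple group $\Aut^0(M)$. Every ample line bundle on $M$ is very ample, and $R$ is a Koszul algebra \cite[Section 3.5]{BK05}. The set $Y\setminus\{0\}$ is the $G$-orbit of a highest weight vector in $V$. Since $G$ has no nontrivial characters, it fixes $\Omega$ and acts on each $R_m$ with determinant $1$. Finally, $M$ is K\"ahler--Einstein, hence K-polystable.

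\subsection{K-stability}
A divisorial valuation on $M$ is always normalized as $v=\ord_F$, where $F$ is a prime divisor over $M$. We write $A(v)=A_M(v)$ for its log discrepancy. Let $\sigma_1,\dots,\sigma_{N_m}$ be a basis of $R_m$ compatible with the filtration defined by $v$, and set
\[
S_m(v)=\frac1{mN_m}\sum_i v(\sigma_i),\qquad S(v)=\lim_{m\to\infty}S_m(v).
\]
Then $S(-K_M;v)=rS(v)$, and the Fujita--Li invariant of $(M,cD)$ is
\[
\beta_c(v)=A(v)-c\,v(f)-(r-cd)S(v).
\]
An \emph{$m$-basis type divisor} is a divisor $\frac1{mN_m}\sum_i\Div(s_i)$, where $(s_i)$ is any basis of $R_m$. We use the following standard results.

\begin{enumerate}
\item[(K1)] A log Fano pair is K-semistable (resp.\ K-stable) if and only if its Fujita--Li invariant is nonnegative (resp.\ positive) on all divisorial valuations \cite{Fuj19,Li17,BX19}.
\item[(K2)] If $M$ is K-semistable and $0<\lambda<r$, then for $m\gg0$ the pair $(M,\lambda\Theta)$ is klt for every $m$-basis type divisor $\Theta$ \cite{BJ20}.
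\item[(K3)] If $M$ is K-polystable and $\beta_0(v)=0$, then $v$ is induced by a one-parameter subgroup of $\Aut(M)$. A log Fano pair is K-stable if and only if it is K-polystable with finite automorphism group \cite{BX19,Xu25}.
\item[(K4)] A Fano cyclic cover of degree $k$ branched along $D$ is K-polystable if and only if $(M,(1-\frac1k)D)$ is K-polystable \cite{LZ22,Zhu21}.
\item[(K5)] K-stability is open in $\mathbb Q$-Gorenstein families of log Fano pairs \cite{BL22,LXZ22}.
\end{enumerate}

\subsection{The invariant $\mu$}
Let $\IK$ be an algebraic closure of $\IC(\tau)$, with a valuation $\val$ extending $\ord_{\tau=0}$. A divisorial valuation $v$ on $M$ has a Gauss extension $\tv$ to $R\otimes\IK$. In a compatible basis of $R_m$, it is given by
\[
\tv\Bigl(\sum_i\lambda_i\sigma_i\Bigr)=\min_i\{\val\lambda_i+v(\sigma_i)\}.
\]

\begin{defi}\label{def:mu}
Let $\BB(v)$ be the set of nonzero points $p\in Y(\IK)$ such that $\val s(p)\ge v(s)$ for all $s\in R_e$. We define
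\[
\mu(v)=\inf_{p\in\BB(v)}\val f(p).
\]
\end{defi}

It is enough to check the condition defining $\BB(v)$ on a compatible basis. It implies that
\begin{equation}\label{eq:B}
\val s(p)\ge\tv(s)\qquad\text{for all } p\in\BB(v),\ s\in R_e\otimes\IK.
\end{equation}

\section{A lower bound for the Fujita--Li invariant}\label{sec:nadel}

In this section we prove the first inequality of Theorem~\ref{thm:two}.

\begin{prop}\label{prop:nadel}
If $M$ is homogeneous, then every divisorial valuation $v$ satisfies
\[
\beta_0(v)\ge\frac ed\bigl(v(f)-\mu(v)\bigr).
\]
\end{prop}

\begin{proof}
Fix $p\in\BB(v)$ with $f(p)\ne0$. We prove the inequality with $\val f(p)$ in place of $\mu(v)$.

\emph{Step} 1. We degenerate $D$ to a multiple hyperplane section. Let $p_0\in V$ be a highest weight vector, and let $x\in R_1$ be the coordinate dual to $p_0$ in a weight basis. Choose a one-parameter subgroup $\rho$ of $G$ whose weight on $p_0$ is strictly larger than its other weights on $V$. Choose $g_0\in G(\IK)$ with $g_0p_0=p$. Let $K\subseteq\IK$ be a finite extension of $\IC(\tau)$ over which $g_0$ is defined. Its valuation ring $O$ is the local ring of a point on a smooth curve.

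Put $g=g_0\,\rho(\tau^{-N})$, so that $gp_0=\theta p$ for some $\theta\in K^\times$. For $N\gg0$, the form
\[
f'=\frac{f\circ g}{\theta^df(p)}
\]
lies in $R_d\otimes O$ and reduces to $x^d$ modulo the maximal ideal. We fix such an $N$. Write $M_O=M\times\Spec O$, with special fiber $M_0\cong M$.

\emph{Step} 2. We transport the valuation by $g$. Define $w(s)=\tv(s\circ g^{-1})$ for $s\in R\otimes K$, and put $w_0=\min_{s\in R_1}w(s)$. Both $\tv$ and $w$ induce multiples of divisorial valuations on $M_O$ with centers in $M_0$. For $s\in R_m\otimes K$, the value of $w$ on the divisor $\Div(s)$ of $M_O$ is $w(s)-mw_0$. We have $A_{M_O,M_0}(\tv)=A(v)$, and we claim that
\begin{equation}\label{eq:Aw}
A_{M_O,M_0}(w)=A(v)-rw_0.
\end{equation}
Indeed, for a rational top-degree form $\Psi$ on $M_O$, the number $A_{M_O}(w)+w(\Div\Psi)$ does not depend on the birational model. For $\Psi=(\Omega/s)\wedge d\tau/\tau$ with $s\in R_r\otimes K$, it equals $A_{M_O,M_0}(w)-w(s)+rw_0$. Since $g$ preserves $\Omega$, it also equals $A(v)-\tv(s\circ g^{-1})$. This proves \eqref{eq:Aw}.

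Two split norms on a $K$-vector space can be diagonalized simultaneously. Hence $R_m\otimes O$ has an $O$-basis $(s_i)$ that is orthogonal for $w$. Since $g$ has determinant $1$ on $R_m\otimes K$, we have $\sum_iw(s_i)=mN_mS_m(v)$. So $\Theta=\frac1{mN_m}\sum_i\Div(s_i)$ satisfies
\begin{equation}\label{eq:Theta}
w(\Theta)=S_m(v)-w_0,
\end{equation}
and $\Theta|_{M_0}$ is an $m$-basis type divisor.

\emph{Step} 3. We lift the section $x^e$. Fix a rational number $0<\lambda<r$, take $m\gg0$, and put $\Gamma=\lambda\Theta+\frac ed\Div(f')$. Then $\Gamma|_{M_0}=\lambda\Theta|_{M_0}+e\Div(x)$. By (K2), its multiplier ideal is $\CO_{M_0}(-e\Div(x))$. Consider the adjoint ideal sequence
\[
0\longrightarrow\CJ(\Gamma)(-M_0)\longrightarrow\operatorname{Adj}_{M_0}(\Gamma)\longrightarrow\CJ(M_0,\Gamma|_{M_0})\longrightarrow0;
\]
see \cite[Section 9.5.A]{Laz04}. The class $eL-K_{M_O}-\Gamma\sim_{\mathbb Q}(r-\lambda)L$ is relatively ample. By Nadel vanishing, $x^e$ lifts to a section $s\in R_e\otimes O$ lying in the adjoint ideal. Thus $A_{M_O,M_0}(w)+w(\Div s)\ge w(\Gamma)$. By \eqref{eq:Aw} and \eqref{eq:Theta}, this reads
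\begin{equation}\label{eq:lift}
A(v)+w(s)\ge\lambda S_m(v)+\frac ed\,w(f')+(r-\lambda)w_0.
\end{equation}

Now $s(p_0)$ is a unit of $O$, because $s$ reduces to $x^e$. By \eqref{eq:B},
\[
w(s)\le\val s(g^{-1}p)=\val s(\theta^{-1}p_0)=-e\val\theta.
\]
Also $w(f')=v(f)-d\val\theta-\val f(p)$. Substituting into \eqref{eq:lift}, we get
\[
A(v)\ge\lambda S_m(v)+\frac ed\bigl(v(f)-\val f(p)\bigr)+(r-\lambda)w_0.
\]
The number $w_0$ depends on neither $m$ nor $\lambda$. Letting $m\to\infty$ and then $\lambda\to r$ completes the proof.
\end{proof}

\section{A Hodge-theoretic upper bound}\label{sec:hodge}

We now prove the second inequality of Theorem~\ref{thm:two}. Homogeneity is not needed here.

\begin{prop}\label{prop:hodge}
Assume that $R$ is Koszul and that $d<r$. Then every divisorial valuation $v$ satisfies
\[
(r-d)\,\mu(v)\le d\bigl(A(v)-v(f)\bigr).
\]
\end{prop}

The proof compares the growth of one integral at two values of an exponent $a$. For $-1<a<0$ the integral converges, and its growth is governed by log discrepancies. Near $a=-r/d$ it is defined by analytic continuation, and Hodge theory shows that it grows very slowly.

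\subsection{A family of integrals}
Let $(\sigma_i)$ be a basis of $R_e$ compatible with $v$. Put $m_i=v(\sigma_i)\ge0$ and $T=\max_im_i$. Choose general complex numbers $y_{ij}$, and for $u\in\IC$ define
\[
s_j=s_j(u)=\sum_iy_{ij}\,u^{m_i}\sigma_i\in R_e,\qquad j=1,\dots,r.
\]
Let $H=H_u$ be the divisor of $s_1\cdots s_r$, and let $\Delta=D+H$. By Bertini's theorem, $\Delta$ is a simple normal crossing divisor for $u=1$. Hence the same holds for all $u$ in a cofinite set $C\subseteq\IC$. We put $\tau=1/u$, and fix $0<\tau_0<1$ such that $u\in C$ whenever $0<|\tau|\le\tau_0$.

For $a\in\IC$ put
\[
b=b(a)=-\frac{r+da}{er}.
\]
If $-r/d<a<0$, then $-1<b<0$. Since $da+erb+r=0$, the integrand of
\[
\Xi(a,u)=\int_M|f|^{2a}\,|s_1\cdots s_r|^{2b}\,|\Omega|^2\qquad(u\in C)
\]
is a well-defined density on $M\setminus\Delta$. The integral converges for $-1<\operatorname{Re}a<0$. It continues meromorphically in $a$, with poles only where $a$ or $b$ is a negative integer \cite{Ati70}.

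\begin{lem}\label{lem:growth}
There is a constant $C_0$ with the following property. For every non-integral rational number $a\in(-r/d,0)$ and every $\kappa>C_0(r+da)$, the function $|\tau|^{2\kappa-2}\,\Xi(a,1/\tau)$ is absolutely integrable on $\{0<|\tau|<\tau_0\}$.
\end{lem}

\begin{proof}
Fix $a$, and put $q=\lfloor-a\rfloor$ and $\alpha=a+q+1\in(0,1)$. Note that $q<r/d\le n$. Let $N$ be a common denominator of $a$ and $b$. Below, $C_1,C_2,\dots$ denote constants independent of $u$.

\emph{Step} 1. We describe the Hodge structure. The multivalued expression $\Phi=f^\alpha(s_1\cdots s_r)^{b+1}$ is homogeneous of the integer degree $\ell=d(q+1)+er-r$. Let $\CL=L^{-\ell}\cdot\Phi$, viewed as a sheaf of multivalued functions. The exterior derivative is a logarithmic connection on $\CL$, with residues $\alpha$ and $b+1$ in $(0,1)$. It defines a local system $\IL$ of rank $1$ and finite order on the affine variety $U=M\setminus\Delta$.

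The monodromy around each component of $\Delta$ is nontrivial. Hence $H^i_c(U,\IL)=H^i(U,\IL)$, and this group vanishes for $i\ne n$. It is the cohomology of a flat unitary line bundle on the compact K\"ahler orbifold $M_\Delta$ obtained by taking $N$-th roots along the components of $\Delta$. By \cite{Bai56} and \cite[Sections 2--3]{EV92}, the group $H^n(U,\IL)$ has a Hodge decomposition with
\[
H^{n-i,i}=H^i\bigl(\Omega_M^{n-i}(\log\Delta)\otimes\CL\bigr)=H^i\bigl(\textstyle\bigwedge^iT_M(-\log\Delta)\otimes L^{-dq}\bigr).
\]
Here we used $K_M(\Delta)\otimes\CL\cong L^{-dq}$. Every class is primitive, as $H^{n+2}(U,\IL)=0$. So for a class $\xi$ of pure type, the Hodge norm $\|\xi\|=|\int\xi\wedge\bar\xi\,|^{1/2}$ is the $L^2$-norm of the harmonic representative, for every orbifold K\"ahler metric. As $u$ varies, we obtain a polarized complex variation of Hodge structure on $C$.

By Lemma~\ref{lem:vanishing}, we have $F^{n-q+1}=0$, and the natural map
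\[
\iota_u\colon F^{n-q}=H^{n-q,q}\longrightarrow W:=H^q\bigl(\Omega_M^{n-q}(\log D)\otimes\CL(H)\bigr)
\]
is injective. We identify $\CL(H)$ with $L^{r-d(q+1)}$ by means of $f^\alpha(s_1\cdots s_r)^b$. Then $W$ is independent of $u$, and $\iota$ is a holomorphic map from the Hodge bundle $F^{n-q}$ to a trivial bundle.

\emph{Step} 2. Let $\omega=f^a(s_1\cdots s_r)^b\,\Omega$. We show that $[\omega]\in F^{n-q}$ and that $\iota_u[\omega]$ is independent of $u$. The form $\omega$ is a section of $\Omega^n_M(\log H)\otimes\CL((q+1)D)$. The Hodge filtration is computed by the order of the pole along the smooth divisor $D$; compare \cite[II.3.13]{Del70}. Explicitly, $F^p$ is computed by the complex with terms $\Omega_M^{p+i}(\log H)\otimes\CL((i+1)D)$, $i\ge0$, because its graded quotient is the resolution
\begin{multline*}
0\to\Omega_M^p(\log\Delta)\otimes\CL\to\Omega_M^p(\log H)\otimes\CL(D)\to\Omega_M^{p+1}(\log H)\otimes\CL(2D)|_D\to\cdots\\
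\cdots\to\Omega_M^n(\log H)\otimes\CL((n-p+1)D)|_D\to0.
\end{multline*}
The differentials here are nonzero constant multiples of $\frac{df}f\wedge(\cdot)$. Taking $p=n-q$, we see that $[\omega]\in F^{n-q}$, and that $[\omega]$ is the image of $\omega$ under the iterated connecting map.

The inclusions $\Omega_M^i(\log H)\subseteq\Omega_M^i(H)$ map this resolution to the analogous resolution of $\Omega_M^p(\log D)\otimes\CL(H)$. The latter is independent of $u$, and so is the image $\Omega/f^{q+1}$ of $\omega$ in its last term. This proves the claim.

\emph{Step} 3. We show that
\begin{equation}\label{eq:norm}
|\Xi(a,u)|=\|[\omega]\|^2.
\end{equation}
Consider forms on $U$ which are locally $|\Phi|^2$ times a $C^\infty$ form with holomorphic and antiholomorphic poles along $\Delta$. Fix a smooth metric on $L$. If $\Psi$ is such a form of degree $2n$, then $\int|f|^{2z}|s_1\cdots s_r|^{2z'}\Psi$ continues meromorphically in $(z,z')$. It is holomorphic at $(0,0)$, since $\alpha,b\notin\IZ$. Denote its value there by $\int^{\rm reg}\Psi$. If $\Psi$ is the differential of a form of the same kind, then Stokes' formula produces a factor $z$ or $z'$ in every term, so $\int^{\rm reg}\Psi=0$. Restricting to the line $dz+erz'=0$ gives $|\Xi(a,u)|=|\int^{\rm reg}\omega\wedge\bar\omega|$.

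The complex of $\CL$-valued $C^\infty$ forms with meromorphic poles along $\Delta$ computes $H^*(U,\IL)=H_c^*(U,\IL)$. So $\omega=\omega_c+d\zeta$, where $\zeta$ lies in this complex and $\omega_c$ has compact support in $U$. Then $\int^{\rm reg}\omega\wedge\bar\omega=\int\omega_c\wedge\bar\omega$. This is the intersection pairing of $[\omega]$ with its conjugate, and $[\omega]$ has pure type by Steps 1 and 2. This proves \eqref{eq:norm}.

\emph{Step} 4. Put $\epsilon=T(r+da)/e$. We show that each $\eta\in W^\vee$ satisfies
\begin{equation}\label{eq:dual}
|\eta(\iota_u\xi)|\le C_1(1+|u|)^\epsilon\,\|\xi\|\qquad\text{for all }u\in C,\ \xi\in F^{n-q}.
\end{equation}
By Serre duality, we may represent $\eta$ by a fixed $\bar\partial$-closed $C^\infty$ form of type $(0,n-q)$ with values in $\Omega_M^q(\log D)\otimes L^{dq-r}$. Then
\[
\eta_u=f^{1-\alpha}(s_1\cdots s_r)^{-b}\,\eta
\]
is a smooth $\bar\partial$-closed form on $M_\Delta$ with coefficients in $\IL^\vee$. Up to sign, $\eta(\iota_u\xi)=\int\xi\wedge\eta_u$ for any Dolbeault representative of $\xi$.

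Fix a K\"ahler form $\vartheta$ on the orbifold obtained by taking an $N$-th root along $D$ alone. The form $f^{1-\alpha}\eta$ is smooth in its charts, and $-b>0$. So the pointwise $\vartheta$-norm of $\eta_u$ is at most $C_2(1+|u|)^{-rbT}=C_2(1+|u|)^\epsilon$. For fixed $u$, choose a K\"ahler form $\vartheta'$ on $M_\Delta$. For $\delta>0$, the form $\vartheta+\delta\vartheta'$ is K\"ahler on $M_\Delta$. It dominates $\vartheta$, so the same pointwise bound holds for it. Apply the Cauchy--Schwarz inequality to $\eta_u$ and the harmonic representative of $\xi$ for this metric. As $\delta\to0$, the total volume tends to that of $\vartheta$, which is independent of $u$. This gives \eqref{eq:dual}.

\emph{Step} 5. We apply positivity. Let $h=\rk F^{n-q}\le\dim W$. If $h=0$, then $\Xi(a,\cdot)=0$ by \eqref{eq:norm}. Otherwise choose $\eta_1,\dots,\eta_h\in W^\vee$ whose pullbacks form a basis of $(F^{n-q})^\vee$ at some point of $C$, and put
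\[
\psi(u)=\log\|\iota_u^*\eta_1\wedge\cdots\wedge\iota_u^*\eta_h\|^2.
\]
Since $F^{n-q+1}=0$, the Hodge metric on $\det F^{n-q}$ has semipositive curvature \cite{Gri70}. So $\psi$ is subharmonic on $C$, and $\psi\not\equiv-\infty$. By \eqref{eq:dual}, we have $\psi\le2h\epsilon\log(1+|u|)+C_3$. In particular, $\psi$ extends to a subharmonic function on $\IC$. The numbers $\eta_i(\iota_u[\omega])$ are constant by Step 2. Cramer's rule, together with \eqref{eq:norm} and \eqref{eq:dual}, therefore gives
\begin{equation}\label{eq:cramer}
|\Xi(a,u)|\le C_4(1+|u|)^{2(h-1)\epsilon}\exp(-\psi(u)).
\end{equation}

The mean of $\psi$ on the circle $|u|=\varrho$ is a nondecreasing convex function of $\log\varrho$. Let $\gamma\in[0,2h\epsilon]$ be its limiting slope. The function $\psi(1/\tau)+2h\epsilon\log|\tau|$ is bounded above near $\tau=0$, so it extends subharmonically, with Lelong number $2h\epsilon-\gamma$ at $0$. Hence $\varphi(\tau)=\psi(1/\tau)+\gamma\log|\tau|$ is subharmonic with Lelong number $0$ there. It follows that every power of $\exp(-\varphi)$ is integrable near $0$. As $\gamma\ge0$, the same holds for $\exp(-\psi(1/\tau))$. By \eqref{eq:cramer} and H\"older's inequality, $|\tau|^{2\kappa-2}|\Xi(a,1/\tau)|$ is integrable for $\kappa>h\epsilon$.

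The space $W$ depends only on $q$, which takes finitely many values. So we may take $C_0=T\max_q\dim W$.
\end{proof}

\subsection{Analytic continuation}

\begin{proof}[Proof of Proposition~\ref{prop:hodge}]
Let $\mathfrak b$ be the ideal on $M\times\IA^1_\tau$ generated by the sections $\tau^{T-m_i}\sigma_i$. Take a log resolution of $\mathfrak b$, $D\times\IA^1$ and $M\times\{0\}$ which is an isomorphism over $\tau\ne0$ and which extracts the valuation $\tv$. The $y_{ij}$ are general, so the moving parts of the divisors of the $\tau^Ts_j$ are general members of a free linear system. Together with the central fiber and the strict transform of $D\times\IA^1$, they form a simple normal crossing divisor.

Let $E$ be a component of the central fiber, with multiplicity $n_E$. Put
\[
w_E=\frac{\ord_E}{n_E},\qquad\nu_E=\min_i\{w_E(\sigma_i)-m_i\}=w_E(s_j),\qquad t_E=w_E(f)-\frac de\,\nu_E.
\]
A curve meeting $E$ transversally at a general point gives a point $p\in Y(\IK)$ with $\val\sigma_i(p)=w_E(\sigma_i)$ and $\val f(p)=w_E(f)$. Then $\tau^{-\nu_E/e}p\in\BB(v)$, and so
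\begin{equation}\label{eq:tE}
\mu(v)\le t_E\qquad\text{for every }E.
\end{equation}

Let $\chi\ge0$ be a smooth function supported in $|\tau|<\tau_0$ and equal to $1$ near $0$. Consider
\[
Z(a,\kappa)=\int_{M\times\IC}\chi(\tau)\,|\tau|^{2\kappa}\,|f|^{2a}\,|s_1\cdots s_r|^{2b}\,\Bigl|\Omega\wedge\frac{d\tau}\tau\Bigr|^2.
\]
If $z$ is a local equation of $E$, the integrand contains the factor $|z|^{2(n_E\ell_E-1)}$, where
\[
\ell_E(a,\kappa)=\kappa+a\,t_E+A_{M\times\IA^1,M\times\{0\}}(w_E)-\frac re\,\nu_E.
\]
Hence $Z$ continues to a meromorphic function on $\IC^2$ \cite{Ati70}. Its polar set is a union of some members of the locally finite family of lines
\[
a\in\IZ_{<0},\qquad b(a)\in\IZ_{<0},\qquad n_E\,\ell_E(a,\kappa)\in\IZ_{\le0}.
\]

Fix $0<c<1$, and put $\kappa_0=\max_E\{-\ell_E(-c,0)\}$. The component corresponding to $\tv$ has $\nu_E=0$ and $\ell_E=\kappa+a\,v(f)+A(v)$. Thus
\begin{equation}\label{eq:kappa}
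-\kappa_0\le A(v)-c\,v(f).
\end{equation}
For real $\kappa>\kappa_0$, the number $Z(-c,\kappa)$ is a convergent integral of a nonnegative function, and it tends to $+\infty$ as $\kappa\downarrow\kappa_0$. So $(-c,\kappa_0)$ lies in the polar set. No line of the first two kinds passes through this point. Therefore, for some $E$, the function $Z$ has a pole along the entire line
\[
\kappa=\kappa_0-t_E(a+c).
\]
For all $a$ outside a closed discrete subset of $\IC$, the function $Z(a,\cdot)$ then has a pole at the corresponding point of this line.

Now let $a>-r/d$ be a non-integral rational number close to $-r/d$. For $\operatorname{Re}\kappa\gg0$ we have
\[
Z(a,\kappa)=\int_\IC\chi(\tau)\,|\tau|^{2\kappa-2}\,\Xi(a,1/\tau)\,|d\tau|^2.
\]
Indeed, for cutoff functions supported away from $\tau=0$, this follows from Fubini's theorem by analytic continuation in $a$. The contribution of a shrinking neighborhood of $\tau=0$ tends to zero for $\operatorname{Re}\kappa\gg0$: on the left because the continued integrand is a distribution of finite order, and on the right by Lemma~\ref{lem:growth}. The same lemma now shows that $Z(a,\cdot)$ is holomorphic for $\operatorname{Re}\kappa>C_0(r+da)$. Consequently
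\[
\kappa_0-t_E(a+c)\le C_0(r+da).
\]
Let $a\downarrow-r/d$. With \eqref{eq:tE} and \eqref{eq:kappa}, we get
\[
\Bigl(\frac rd-c\Bigr)\mu(v)\le\Bigl(\frac rd-c\Bigr)t_E\le-\kappa_0\le A(v)-c\,v(f).
\]
Letting $c\to1$ proves the proposition.
\end{proof}

Propositions~\ref{prop:nadel} and~\ref{prop:hodge} together prove Theorem~\ref{thm:two}.

\section{The K-semistable domains of pairs $(M,cD)$}\label{sec:pairs}

In this section $M$ is homogeneous, and $c_0$ is given by \eqref{eq:c0}.

\subsection{K-semistability}

\begin{prop}\label{prop:ss}
We have $\beta_c(v)\ge0$ for all divisorial valuations $v$ and all $0\le c\le c_0$.
\end{prop}

\begin{proof}
Put $x=r\,v(f)-d\,A(v)$. Then
\[
\beta_c(v)=\Bigl(1-\frac{cd}r\Bigr)\beta_0(v)-\frac cr\,x.
\]
Since $\beta_0(v)\ge0$ and $c_0\le r/d$, we are done if $x\le0$. This is always the case when $d\ge r$, because $v(f)\le A(v)$. If $d<r$ and $x>0$, then Theorem~\ref{thm:two} gives
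\[
\beta_0(v)\ge\frac ed\Bigl(v(f)-\frac d{r-d}\bigl(A(v)-v(f)\bigr)\Bigr)=\frac{e\,x}{d(r-d)}.
\]
Hence
\[
\beta_c(v)\ge\frac{r(d-1)-cd(r-1)}{rd(r-d)}\,x\ge0.\qedhere
\]
\end{proof}

\subsection{K-stability}

\begin{lem}\label{lem:1ps}
If a nontrivial one-parameter subgroup of $G$ fixes the equation $f$ of a smooth divisor $D\in|dL|$, where $d\ge2$, then $D$ is a quadric in $M=\IP^n$.
\end{lem}

\begin{proof}
Let $-m_-<0<m_+$ be the extreme weights on $V$, with weight spaces $V_-$ and $V_+$. The varieties $Z_\pm=M\cap\IP(V_\pm)$ are the source and the sink of the action, so they are smooth and irreducible. Let $[x]\in Z_-$. Then $f(x)=0$, and $df_x$ is nonzero on $T_xY=\mathfrak g\,x$, where $\mathfrak g$ is the Lie algebra of $G$. Since $f$ is invariant, $df_x$ vanishes on all weight spaces except that of weight $(d-1)m_-$. So $(d-1)m_-\le m_+$. Symmetrically $(d-1)m_+\le m_-$. Hence $d=2$ and $m_+=m_-$.

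The spaces $N_x=T_xY\cap V_+$ form a subbundle $N$ of a trivial bundle on $Z_-$. The differential $df$ is a nowhere vanishing section of the ample vector bundle $N^\vee\otimes L$, so $\rk N>\dim Z_-$. Any $y\in N_x$ has the form $\zeta x$ with $\zeta\in\mathfrak g$ of weight $2m_+$. Then $\zeta^2x=0$, so $x+ty=\exp(t\zeta)x$ lies in $Y$ for all $t$. In particular $\IP(N_x)\subseteq Z_+$, and $\dim Z_+\ge\dim Z_-$.

By symmetry the two dimensions are equal, so $Z_+=\IP(N_x)$ for every $[x]\in Z_-$. Thus the line joining a lowest weight point to the opposite highest weight point lies in $M$. This pair of points has a dense $G$-orbit in $M\times M$. Therefore $M\subseteq\IP(V)$ is a linear space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
K-semistability follows from Proposition~\ref{prop:ss} and (K1). Suppose that $\beta_c(v)=0$ for some $v$ and some $0<c<c_0$. The function $c\mapsto\beta_c(v)$ is affine and nonnegative on $[0,c_0]$, so it vanishes identically. That is, $\beta_0(v)=0$ and $v(f)=d\,S(v)$.

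By (K3), a multiple of $v$ is induced by a nontrivial one-parameter subgroup of $G$. Its weights on each $R_m$ sum to zero. So the equality $v(f)=d\,S(v)$ says that the lowest weight occurring in $f$ is $0$. The component $f_0$ of weight $0$ is then a nonzero invariant form in the closure of $G\cdot f$.

The embedding of $M$ by $|dL|$ contains no lines, so its dual variety is a hypersurface. The equation of this hypersurface is a $G$-invariant polynomial on $R_d$. It is nonzero at $f$, hence at $f_0$. So $\{f_0=0\}$ is smooth, and Lemma~\ref{lem:1ps} shows that $(M,dL)=(\IP^n,\CO(2))$.
\end{proof}

\section{K-stability of cyclic covers}\label{sec:covers}

We first pass from pairs to covers. In the next lemma $M$ need not be homogeneous.

\begin{lem}\label{lem:cover}
Let $k\ge2$ divide $d$, and let $\pi\colon X\to M$ be the cover $y^k=f$. Assume that $X$ is Fano and is not a quadric. If $(M,(1-\frac1k)D)$ is K-stable, then so is $X$.
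\end{lem}

\begin{proof}
By (K3) and (K4), it suffices to show that $H^0(T_X)=0$. Put $P=L^{d/k}$. The eigensheaf decomposition of $\pi_*T_X$ is
\[
\pi_*T_X=\bigoplus_{i=0}^{k-2}\bigl(T_M(-\log D)\otimes P^{-i}\bigr)\ \oplus\ \bigl(T_M\otimes P^{-(k-1)}\bigr).
\]
The summand $T_M(-\log D)$ has no sections, since $\Aut(M,D)$ is finite. By Wahl's theorem \cite{Wah83}, if $H^0(T_M\otimes P^{-i})\ne0$ with $i\ge1$, then $(M,P^i)=(\IP^n,\CO(1))$. In that case $i=1$. Moreover, $T_M(-\log D)\otimes P^{-1}$ embeds in $T_M(-\log D)$, so it has no sections. The only remaining possibility is $k=d=2$ and $M=\IP^n$, and then $X$ is a quadric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:GM}]
Let $L$ be the primitive ample class proportional to $-K_M$. The branch divisor lies in $|dL|$, where $d$ is a multiple of the degree $k$ of the cover. Put $c=1-\frac1k$. Since $X$ is Fano, we have $c<r/d$. If $d<r$, then also
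\[
c\le\frac{d-1}d<\frac{r(d-1)}{d(r-1)}.
\]
So $0<c<c_0$ in all cases, and Theorem~\ref{thm:pairs} and Lemma~\ref{lem:cover} apply.

The corollary is the case $k=d=2$. The cover is Fano because $r\ge2$, and every GM sixfold is a double cover of $\Gr(2,5)$ branched along a smooth quadric section \cite[Section 2.1]{LW26}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quintic}]
The case $n=6$ is contained in Theorem~\ref{thm:main}. For $n=4,5$ we have $r=n-1$, and the Fano covers have
\[
(k,d)\in\{(2,2),(2,4),(3,3)\}\ \text{ for } n=4,\qquad(k,d)\in\{(2,2),(2,4),(2,6),(3,3),(4,4)\}\ \text{ for } n=5.
\]
By Lemma~\ref{lem:cover} and (K5), it suffices in each case to find one divisor $D\in|dL|$, possibly reducible, with $(M_n,(1-\frac1k)D)$ K-stable. Let $Q,Q'$ be general quadric sections, and let $H$ be a general hyperplane section. We use three results of \cite{LW26}.
\begin{itemize}
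\item The pair $(M_n,\frac12Q)$ is K-stable (Theorem 1.1 and its proof). This is the case $(2,2)$.
\item We have $A\ge\frac{25}9S$ on $M_4$ and $A\ge\frac{15}4S$ on $M_5$ (Theorems 1.3 and 1.4).
\item Let $B$ be a prime divisor with $(M,\Delta+B)$ log canonical and $-K_M-\Delta\sim_{\mathbb Q}(1+t)B$, where $0<t<n$. If $(B,\operatorname{Diff}_B\Delta)$ is K-semistable and $\delta(M,\Delta)\ge\frac{t(n+1)}{n(t+1)}$, then $(M,\Delta+(1-\frac tn)B)$ is K-semistable (Theorem 5.2).
\end{itemize}
Since $M_3$ is K-polystable \cite[Section 2.1]{LW26}, these show that $(M_4,\frac12H)$ and $(M_5,\frac12Q+\frac35H)$ are K-semistable. The Fujita--Li invariant is affine in the boundary, and it is nonnegative for log canonical Calabi--Yau boundaries.

If $d>r$, then $k=2$ and $r-\frac d2=1$. For any smooth $D$ we get $\beta_{1/2}\ge\frac12A-S>0$.

On $M_4$, the boundary $\frac23(Q+H)$ is a convex combination of $\frac12Q$, $\frac12H$ and $Q+H$ with positive weights. This settles $(3,3)$. On $M_5$, the boundaries $\frac12(Q+Q')$ and $\frac34(Q+Q')$ are such combinations of $\frac12Q$, $\frac12Q'$ and $Q+Q'$. This settles $(2,4)$ and $(4,4)$.

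It remains to treat $(3,3)$ on $M_5$. Let $D=\{f=0\}$ be a general cubic section, and let $H=\{x=0\}$. The pair $(M_5,\frac12(Q+H))$ is K-stable by interpolation between $\frac12Q$ and $\frac12Q+\frac35H$. Hence $(M_5,\frac12D)$ is K-stable. The family $\{x=ty,\ y^3=f\}$ in the projective cone over $M_5$ specializes cubic sections of $M_5$ to a general triple cover of $M_4$. So $D$ is K-stable by (K5), and therefore $(M_5,\frac{14}{15}D)$ is K-semistable. Interpolating once more, $(M_5,\frac23D)$ is K-stable.
\end{proof}

\appendix
\section{A vanishing lemma for Koszul varieties}

\begin{lem}\label{lem:vanishing}
Assume that $R$ is Koszul. Let $s_1,\dots,s_r\in R_e$ be such that $\Delta=D+\sum_j\Div(s_j)$ has simple normal crossings, and let $0\le q<n$. Then
\[
H^i\bigl(\textstyle\bigwedge^iT_M(-\log\Delta)\otimes L^{-dq}\bigr)=0\qquad\text{for }i<q,
\]
and the natural map
\[
H^q\bigl(\textstyle\bigwedge^qT_M(-\log\Delta)\otimes L^{-dq}\bigr)\longrightarrow H^q\bigl(\bigwedge^qT_M(-\log D)\otimes L^{-dq}\bigr)
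\]
is injective.
\end{lem}

\begin{proof}
Since $R$ is Koszul, the variables of homological degree $p$ in its minimal model over $\Sym R_1$ have internal degree $p+1$; see \cite[Sections 7.1--7.2]{Avr98}. In characteristic zero this model computes the cotangent complex \cite{Qui70}, which resolves $\Omega^1_Y$ on the smooth variety $Y\setminus\{0\}$. Dualizing and descending to $M$, we get an exact sequence
\[
0\longrightarrow\widehat T\longrightarrow E^0\longrightarrow E^1\longrightarrow\cdots.
\]
Here $\widehat T$ is the bundle of homogeneous vector fields of degree $0$ on $Y\setminus\{0\}$, we have $E^0=V\otimes L$, and $E^p$ is a direct sum of copies of $L^{p+1}$.

Consider the map
\[
\widehat T\oplus\CO^{\oplus r}\longrightarrow L^d\oplus(L^e)^{\oplus r},\qquad(\zeta,(\lambda_j))\longmapsto\bigl(\zeta f,(\zeta s_j-\lambda_js_j)\bigr).
\]
It is surjective because $\Delta$ has simple normal crossings. Its kernel is $T_M(-\log\Delta)$, since a vector field tangent to $D$ has a unique lift $\zeta$ with $\zeta f=0$. Lifting $f$ and the $s_j$ to polynomials on $V$ extends the map to $E^0\oplus\CO^{\oplus r}$. So $T_M(-\log\Delta)$ has the right resolution
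\[
C_\Delta^\bullet=\bigl[E^0\oplus\CO^{\oplus r}\longrightarrow E^1\oplus L^d\oplus(L^e)^{\oplus r}\longrightarrow E^2\longrightarrow\cdots\bigr].
\]
Deleting $\CO^{\oplus r}$ and $(L^e)^{\oplus r}$ gives a quotient complex $C_D^\bullet$, which resolves $T_M(-\log D)$. Every summand $L^m$ of $C_\Delta^p$ has $m\le1+(d-1)p$. The inequality is strict for the deleted summands, because $e<d$.

Exterior powers are functorial direct summands of tensor powers, so we may work with the latter. For $p\le i$, the term of degree $p$ in $(C_\Delta^\bullet)^{\otimes i}$ is a sum of line bundles $L^m$ with $m\le i+(d-1)p\le di$. If $i<q$, all of these become negative after twisting by $L^{-dq}$. Negative powers of $L$ have no cohomology in degrees less than $n$, so the $i$-th hypercohomology group vanishes. This proves the first assertion.

In the kernel of $(C_\Delta^\bullet)^{\otimes q}\to(C_D^\bullet)^{\otimes q}$, every summand involves a deleted factor. So its terms of degree $p\le q$ are sums of line bundles $L^m$ with $m<dq$. After twisting by $L^{-dq}$, the $q$-th hypercohomology group of this kernel vanishes. This proves the second assertion.
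\end{proof}

\end{document}
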